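# Breakdown of the Bounce Description of a Tunneling Bose Condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study, without a variational ansatz, the imaginary-time Gross–Pitaevskii equations of a harmonically trapped condensate with a negative scattering length. The usual WKB decay rate of this condensate presupposes a bounce solution, which the gaussian approximation provides for every particle number $N$ below the collapse threshold $N_c$. We prove that the field equations have no bounce when $N/N_c$ is small. More generally, the condensate is then the only positive, spatially confined solution with an energy below a fixed fraction of the barrier height, so that the low-energy periodic instantons are absent as well. No symmetry of the solutions is assumed. Close to $N_c$, on the other hand, we prove that a bounce does exist. The bounce description of macroscopic quantum tunneling therefore ends at a second, nonzero, critical particle number.

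## I. INTRODUCTION

Experiments with $^7$Li and $^{85}$Rb have shown that a trapped gas with attractive interactions supports a condensate of limited size, and that this condensate collapses when the limit is exceeded [1,2]. For an isotropic trap the Gross–Pitaevskii equation places the limit at $N_c|a|/\ell_0\simeq0.57$, with $a$ the scattering length and $\ell_0=\sqrt{\hbar/m\omega}$ [3]. Below it the condensate is only metastable.

Stoof [4] calculated its decay rate by restricting the Euclidean action to gaussian density profiles (see also Shuryak [5]). The width of the gaussian then behaves as a particle behind a barrier, and a bounce exists for every $N<N_c$. Ueda and Leggett [6] found that the action of this bounce vanishes as $(N_c-N)^{5/4}$, and Huepe *et al.* [7] refined the rates using numerical stationary states. Freire and Arovas [8] and Skalski [9] solved the imaginary-time field equations numerically, as did Marquardt *et al.* [10] for a related system with long-range forces. These computations cover a limited range of $N$. Skalski, in particular, reports that he could not obtain a solution below about $0.95N_c$. To our knowledge it has remained open whether the field theory has a bounce for all $N<N_c$.

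We show here that it does not. In Sec. III A we prove that at weak coupling there is no bounce, and no periodic instanton with an energy below a fixed fraction of the barrier height. In Sec. III B we construct the bounce near $N_c$. The first proof follows a single atom through the mean field of the others, so we begin in Sec. II with the necessary estimates for one particle. We draw conclusions in Sec. IV.

## II. PATHS OF A PARTICLE

We use units $\hbar=m=\omega=1$, and write $H=-\frac12\nabla^2+\frac12x^2$ on $\mathbb R^3$ and $g=4\pi N|a|/\ell_0$. In this section and in Sec. III A the coupling $g$ is smaller than an absolute constant, and $C$ denotes absolute constants.

Let $G_V(\tau_1,x;\tau_2,z)$ be the propagator of $\partial_\tau\psi=(-H+V)\psi$, where $V(\tau,x)$ is measurable and $|V|\le V_*$. With $t=\tau_2-\tau_1$, the Feynman–Kac formula gives $G_V=G_0R$, where

$$
G_0=(2\pi\sinh t)^{-3/2}\exp\Big[-\frac{\coth t}{2}(x^2+z^2)+\frac{x\cdot z}{\sinh t}\Big],\qquad e^{-V_*t}\le R\le e^{V_*t}. \tag{1}
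$$

Taking $\tau_1=0$, Duhamel's formula reads $R=1+\int_0^tdu\int dy\,p_u(y)V(u,y)R(0,x;u,y)$. Here $p_u$ is the gaussian density with mean $[x\sinh(t-u)+z\sinh u]/\sinh t$ and variance $\sinh u\sinh(t-u)/\sinh t$ per coordinate. Only $p_u$ depends on $z$, and $\int dy\,|\nabla_zp_u|\le C(t-u)^{-1/2}$. The same argument applies to $x$, so

$$
|\nabla_x\ln R|+|\nabla_z\ln R|\le C(V_*)\qquad(t\le1). \tag{2}
$$

We shall need the value of the operator $-\nabla^2-w$ at an intermediate time of a path with fixed ends. Here $w$ is any measurable function with $-1\le w\le2(1+x^2)$. Let $|V|\le3$, put $F_1(z)=G_V(\tau-t_1,x_1;\tau,z)$ and $F_2(z)=G_V(\tau,z;\tau+t_2,x_2)$, and define

$$
v=\frac{\int dz\,(\nabla F_1\cdot\nabla F_2-wF_1F_2)}{\int dz\,F_1F_2}. \tag{3}
$$

Consider first $t_1,t_2\le1$. Set $c_i=\coth t_i$, $c=c_1+c_2$, and

$$
y=z-\frac{x_1\sinh t_2+x_2\sinh t_1}{\sinh(t_1+t_2)},\qquad p=\frac{x_1\cosh t_2-x_2\cosh t_1}{\sinh(t_1+t_2)}.
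$$

By Eqs. (1) and (2), $\nabla\ln F_1=p-c_1y+r_1$ and $\nabla\ln F_2=-p-c_2y+r_2$ with $|r_i|\le C$. For averages with the weight $F_1F_2$, partial integration gives $c\langle y\rangle=\langle r_1+r_2\rangle$ and $c\langle y^2\rangle=3+\langle y\cdot(r_1+r_2)\rangle$. Thus $c|\langle y\rangle|$ and $c\langle y^2\rangle$ are bounded. Multiplying out, and using $c_1c_2/c+\sqrt c\le C(t_1t_2)^{-1/2}$, we find

$$
v=-p^2+O(|p|)+O\big((t_1t_2)^{-1/2}\big)-\langle w\rangle .
$$

Hence

$$
v\le\frac{C}{\sqrt{t_1t_2}},\qquad\text{and}\qquad |v|\le C\Big(\frac1{\sqrt{t_1t_2}}+x_1^2+x_2^2\Big)\ \text{ if }t_1+t_2\ge1. \tag{4}
$$

For long times we need only the potential of the metastable condensate. Its wavefunction $\phi>0$ is the normalized solution of $(H-g\phi^2)\phi=\mu\phi$ that bifurcates from the oscillator ground state $\phi_G$. We write $\rho_0=\phi^2$. By the implicit function theorem and elliptic regularity, $\rho_0$ and $\nabla\rho_0$ are bounded uniformly in $g$. Consequently $\mu=\frac32+O(g)$, and $H_0=H-g\rho_0-\mu$ has a gap of at least $1-Cg$ above its ground state $\phi$.

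The ratio $\phi/\phi_G$ is the limit for $t\to\infty$ of a multiple of the average of $\exp[g\int_0^t\rho_0(e^{-u}x+\zeta_u)du]$, where $\zeta$ is the Ornstein–Uhlenbeck process started at zero. Displacing $x$ by a distance $d$ changes the exponent by at most $Cg\int_0^\infty\min(1,e^{-u}d)\,du$. Therefore

$$
|\nabla\ln\phi+x|\le C,\qquad|\ln\rho_0+x^2|\le C+Cg\ln(1+|x|). \tag{5}
$$

Let $K_t=e^{-tH_0}$ and $k_t(x,y)=K_t(x,y)/[\phi(x)\phi(y)]$. The eigenfunction expansion gives

$$
|k_t(x,y)-1|\le e^{-(1-Cg)t/2}\,[k_{t/2}(x,x)\,k_{t/2}(y,y)]^{1/2}.
$$

For $t\ge1$, Eq. (1) gives $K_{t/2}(x,x)\le Ce^{Cgt}e^{-x^2\tanh(t/4)}$. With Eq. (5) it follows that

$$
|k_t(x,y)-1|\le Ce^{-t/4}\qquad(t\ge1,\quad|x|,|y|\le2e^{t/4}). \tag{6}
$$

From now on we subtract from $v$ the bounded constant $b=\int(|\nabla\phi|^2-w\rho_0)$, which leaves Eq. (4) valid. Denote by $v_t(x_1,x_2)$ the result for $V=\mu+g\rho_0$ and $t_1=t_2=t\ge1$. Let $X^0$ be the stationary diffusion with drift $\nabla\ln\phi$. Then $v_1(X^0_{-1},X^0_1)$ has mean zero, and $v_t$ is its conditional mean given $X^0_{-t}=x_1$ and $X^0_t=x_2$. In particular $v_t\le C$.

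The conditional law is at most $e^{Cgt}$ times that of the free oscillator, under which the positions at times $\pm1$ are gaussian with bounded variance and mean $O(e^{-t}(|x_1|+|x_2|))$. Thus $|v_t|\le Ce^{Cgt}[1+e^{-2t}(x_1^2+x_2^2)]$. We use this bound if $t$ is bounded or if $\max|x_i|>e^{t/4}$.

In the remaining case, consider the positions $y_1,y_2$ at times $\mp1$. The region $\max|y_i|>e^{t/4}$ contributes $O(e^{-t})$ to both the conditional and the stationary mean. Elsewhere the ratio of the two laws is $k_{t-1}(x_1,y_1)k_{t-1}(y_2,x_2)/k_{2t}(x_1,x_2)=1+O(e^{-t/4})$. We arrive at

$$
|v_t|\le Ce^{-t/4}(1+x_1^2+x_2^2),\qquad v_t\le Ce^{-t/8}(1+|x_1|+|x_2|), \tag{7}
$$

where the second bound follows from the first and $v_t\le C$.

## III. INSTANTONS OF A CONDENSATE

The saddle points of the Euclidean Gross–Pitaevskii action obey [8,9]

$$
\partial_\tau\psi=-(H-\mu-g\rho)\psi,\qquad\partial_\tau\bar\psi=(H-\mu-g\rho)\bar\psi,\qquad\rho=\bar\psi\psi,\quad\int\rho=1, \tag{8}
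$$

and conserve the energy per particle

$$
E=\frac12\int\big(\nabla\bar\psi\cdot\nabla\psi+x^2\rho-g\rho^2\big).
$$

The value of $\mu$ can be changed by multiplying $\psi$ and $\bar\psi$ by reciprocal functions of time, so we take it to be that of the condensate. A tunneling path of the density action of Ref. [4] has a positive density and an imaginary phase. This means that $\psi$ and $\bar\psi$ are independent positive functions.

We call a smooth positive solution *confined* if it exists for all real $\tau$ and

$$
\sup_{\tau,x}\rho<\infty,\qquad\sup_\tau\int x^2\rho<\infty .
$$

As in the functional integral, Eq. (8) is understood to mean that $\psi$ and $\bar\psi$ are propagated forward and backward by $G_{\mu+g\rho}$. The two suprema may be arbitrarily large. A *bounce* is a nonstationary confined solution that has the energy $E_0$ of the condensate and whose density tends to $\rho_0$ as $\tau\to\pm\infty$. A *periodic instanton* is a nonstationary confined solution with a periodic density.

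For comparison, the gaussian approximation [4] replaces Eq. (8) by the motion of a width $q$ in the inverted potential $-V_G$, where

$$
V_G(q)=\frac3{4q^2}+\frac34q^2-\frac{g}{2(2\pi)^{3/2}q^3},
$$

and the effective mass is $3/2$ [8]. For small $g$ the barrier has height $2\pi^3/g^2$ to leading order. There is a periodic orbit at every energy between the bottom of the well and the top of the barrier, and a bounce with action $N[3\ln(1/g)+O(1)]$.

### A. The case $N\ll N_c$

Our argument is as follows. In three dimensions a dense cluster of low energy makes a negative contribution to the virial, of the size of its interaction energy. The virial averages to zero, so this must be compensated by atoms that travel to or from the cluster. Each such atom supplies at most a constant. However, an atom that reaches the density $M$ accounts for a time-integrated interaction energy of order $\ln M$, and at weak coupling $M$ must be large.

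**1. The path of an atom.** Fix a confined solution, and let $C_*$ denote constants that may depend on it. With $V=\mu+g\rho$, the weights $\psi(\tau_1,x_1)G_V\cdots G_V\bar\psi(\tau_k,x_k)$ define a Markov process $X_\tau$ with density $\rho(\tau,\cdot)$. It is a diffusion with forward drift $\nabla\ln\bar\psi$ and, in reversed time, drift $\nabla\ln\psi$ [11]. For any bounded $V'$,

$$
\iint\psi(\tau_1,x_1)\,G_{V'}\,\bar\psi(\tau_2,x_2)\,f(x_1,x_2)=\mathbb E\Big[f(X_{\tau_1},X_{\tau_2})\,e^{\int_{\tau_1}^{\tau_2}(V'-V)}\Big], \tag{9}
$$

where fields inside an expectation are evaluated along the path.

We first bound the drifts. Choose $r$ such that $\mathbb P(|X_\tau|>r)\le\frac14$ for all $\tau$. For each $\tau$ there is then a point $|z_0|\le r$ with $\mathbb P(|X_{\tau-1}|\le r\,|\,X_{\tau+1}=z_0)\ge\frac12$. By Eq. (1) this implies

$$
\int\psi(\tau-1,x)\,e^{-\frac12x^2\coth2-r|x|}\,dx\le C_*\int_{|x|\le r}\psi(\tau-1,x)\,dx .
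$$

Since $\coth1-\coth2>\frac15$, another use of Eq. (1) gives $\mathbb E[e^{X_{\tau-1}^2/10}|X_\tau=z]\le C_*e^{C_*z^2}$. Jensen's inequality then yields $\mathbb E[\,|X_{\tau-1}|\,|\,X_\tau=z]\le C_*(1+|z|)$. Now $\nabla\ln\psi(\tau,z)$ is the conditional mean of $\nabla_z\ln G_V(\tau-1,X_{\tau-1};\tau,z)$. Hence Eq. (2) and time reversal show that

$$
|\nabla\ln\psi|+|\nabla\ln\bar\psi|\le C_*(1+|x|). \tag{10}
$$

Together with confinement, this ensures the integrability needed in the following manipulations.

**2. Two identities.** Put $\sigma=\rho-\rho_0$, $U=g\sigma$, $\alpha=\ln(\psi/\phi)$ and $\bar\alpha=\ln(\bar\psi/\phi)$. We measure the distance from the condensate by

$$
D=\frac12\int\rho\,(|\nabla\alpha|^2+|\nabla\bar\alpha|^2),\qquad Z=g\int\sigma^2,\qquad W=\int|\sigma|(1+x^2),
$$

and by $n=D+Z+W$. The function $n(\tau)$ is bounded, and it is lower semicontinuous by Fatou's lemma.

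By Eq. (8) and Itô's formula,

$$
d\bar\alpha(\tau,X_\tau)=\big(\tfrac12|\nabla\bar\alpha|^2-U\big)d\tau+\nabla\bar\alpha\cdot dB_\tau, \tag{11}
$$

with $B$ a Brownian motion. Along $X^0$ the drift is instead $-\frac12|\nabla\bar\alpha|^2-U$. Subtracting the expectations gives $\frac d{d\tau}\int\sigma\bar\alpha=\frac12\int(\rho+\rho_0)|\nabla\bar\alpha|^2-Z$, which is the Lasry–Lions identity of mean field games [12]. Adding its time-reversed counterpart, we obtain

$$
D\le2Z+\frac d{d\tau}\int\sigma(\bar\alpha-\alpha),\qquad\Big|\int\sigma(\bar\alpha-\alpha)\Big|\le C_*W. \tag{12}
$$

The last bound follows from Eq. (10) and $\int\sigma=0$.

Next, for a test function $f(x)$, Eq. (8) gives

$$
\frac{d^2}{d\tau^2}\int f\rho=\int\Big(-\partial_i\partial_jf\,\partial_i\bar\psi\,\partial_j\psi+\tfrac14\rho\nabla^4f+\rho\,x\cdot\nabla f+\tfrac g2\rho^2\nabla^2f\Big).
$$

Letting $f$ tend to $x^2/2$, we obtain in the sense of distributions the virial identity

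$$
-\frac12\frac{d^2}{d\tau^2}\int x^2\sigma=\Theta\equiv\int\Big(\nabla\bar\psi\cdot\nabla\psi-x^2\rho-\frac32g\rho^2\Big). \tag{13}
$$

We shall bound the quantity $\Xi=\Theta+\frac12(Z+W)$ in two ways. First, $\Theta=2E-2\int x^2\rho-\frac g2\int\rho^2$. The negative sign of the last term is where three dimensions matter. Since $Z\le g\int\rho^2+C$ and $W\le\int x^2\rho+C$, it gives

$$
\Xi\le2E+C. \tag{14}
$$

Second, at a given time choose $w=x^2-\frac12(1+x^2)\,\mathrm{sgn}\,\sigma$, which is admissible in Sec. II, and define

$$
\Delta(\tau)=\int(\nabla\bar\psi\cdot\nabla\psi-w\rho)-b .
$$

Because $\Theta$ vanishes for the condensate,

$$
\Xi=\Delta-Z-3g\int\rho_0\sigma\le\Delta+CgW. \tag{15}
$$

**3. The cost of a high density.** Let $M_0\ge4\sup\rho_0$ be an absolute constant and put $h=(\sqrt\rho-\sqrt{M_0/2})_+$. Where $h>0$ we have $\rho\le2\sigma$, so Eq. (5) gives $\|\nabla h\|_2^2\le Cn$. Since $\|h\|_2\le1$, the Gagliardo–Nirenberg inequalities imply

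$$
\int_{\rho>M_0}\rho^{5/3}\le Cn,\qquad\int_{\rho>M_0}\rho^2\le Cn^{3/2}. \tag{16}
$$

Let $s=\alpha+\bar\alpha=\ln(\rho/\rho_0)$. Where $s>1$ we again have $\rho\le2\sigma$, and $s\le\ln_+\rho+C(1+x^2)$. Thus also $\int\rho\,(s-1)_+\le Cn$.

Consider a process with differential $f\,d\tau+f'\cdot dB$ on an interval $J$. Its oscillation is at most $\int_J|f|+2m$, where $m$ is the maximal modulus of its martingale part. From $(2m-1)_+\le m^2$ and Doob's inequality,

$$
\mathbb E(\mathrm{osc}_J-1)_+\le\mathbb E\int_J(|f|+4|f'|^2).
$$

In the spirit of the crossing estimate of Lyons and Zheng [13], we apply this to $\bar\alpha$ forward in time and to $\alpha$ backward in time, using Eq. (11) and $\int\rho|U|\le Z+CgW$. We also apply it to $\ln\rho_0(X_\tau)$, for which $|f|+|f'|^2\le C(1+x^2+|\nabla\bar\alpha|^2)$. The results are

$$
\mathbb E(\mathrm{osc}_J\,s-2)_+\le C\int_Jn,\qquad\mathbb E(\mathrm{osc}_J\ln\rho-3)_+\le C\int_J(1+n). \tag{17}
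$$

Now let $M\ge M_0$ be large, and assume $gM\le1/64$. No constant $C$ will depend on $M$. Call a point *dense* if $\rho>M$. At such a point, $s-3\ge\frac12(\ln M+x^2)$ by Eq. (5).

Let $Y_J$ be the supremum of $\ln M+X_t^2$ over the times $t\in J$ at which the path is at a dense point, with $Y_J=0$ if there are none. For every $t\in J$,

$$
\tfrac12Y_J\le(\mathrm{osc}_J\,s-2)_++(s(t,X_t)-1)_+ .
$$

Averaging over $t$ in a unit interval $I$, we find

$$
\mathbb EY_I\le C\int_In,\qquad\mathbb P(Y_I>0)\le\frac C{\ln M}\int_In. \tag{18}
$$

We split $U=U_h+U_l$, where $U_h=U\,1_{\rho>M}\ge0$ and $|U_l|\le gM$. By Eq. (5) the forward drift is $-x+\nabla\bar\alpha+O(1)$. For $t\ge t_0$ we therefore have

$$
X_t^2\le C\Big(1+X_{t_0}^2+\zeta_t^2+\int_{t_0}^t|\nabla\bar\alpha|^2\Big),\qquad\zeta_t=\int_{t_0}^te^{-(t-u)}dB_u. \tag{19}
$$

Here $t_0$ may be a stopping time, and $\zeta$ is independent of the past. One consequence, valid for either order of the times, is

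$$
\mathbb E\big[|U_l(t_0)|\,(1+X_{t_0}^2+X_t^2)\big]\le CgM\Big(W(t_0)+\Big|\int_{t_0}^tD\Big|\Big). \tag{20}
$$

For the dense part, note that on every path $\int_Idu\,U_h(u)\exp(-\int_u^{u+1}U_h)\le1_{Y_I>0}$. Let $t\ge1$, and apply Eq. (19) from the first entrance into the dense set during $I$ up to the time $\sup I+2t$. On this interval $\mathbb E\sup\zeta^2\le Ct$, and at the entrance $X^2\le Y_I$. By Eq. (18), $\mathbb E[1_{Y_I>0}(1+\sup X^2)]\le Ct\int_{I+[0,2t]}n$. The Cauchy–Schwarz inequality and Eq. (18) now give

$$
\int_Idu\;\mathbb E\Big[U_h(u)\,e^{-\int_u^{u+1}U_h}\,(1+|X_u|+|X_{u+2t}|)\Big]\le C\sqrt{\frac t{\ln M}}\int_{I+[0,2t]}n. \tag{21}
$$

The time-reversed estimate holds as well.

**4. The virial at quiet times.** Given $\Lambda\ge1$, let $\Omega$ be the open set of times at which $n>\Lambda$, and call the other times *quiet*. We now estimate $\Delta$ at the quiet times in $I=[j,j+1]$, assuming that there are any.

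Let $G_l$ be the propagator with potential $\mu+g\rho_0+U_l$. Duhamel's formula reads

$$
\psi(\tau)=G_l\,\psi(\tau-1)+\int_0^1dt\;G_l\,(U_h\psi)(\tau-t),
$$

and similarly for $\bar\psi$. To interpret it, put Poisson marks on the time axis at the rate $U_h(t,X_t)$. Let $t_1$ and $t_2$ be the distances from $\tau$ to the preceding and the following mark, each truncated at 1. Inserting both Duhamel formulas in $\Delta$ and using Eq. (9), we obtain

$$
\Delta(\tau)=\mathbb E\,v(X_{\tau-t_1},X_{\tau+t_2}),
$$

with $v$ formed from $G_l$. We write $\Delta=\Delta_1+\Delta_2+\Delta_3$. The term $\Delta_1$ is the contribution of $\min(t_1,t_2)<1$. The term $\Delta_3$ is the contribution of $t_1=t_2=1$ with $G_l$ replaced by $K_1$, and $\Delta_2$ is the error of that replacement.

By Eq. (4), $\Delta_1\le C\,\mathbb E[(t_1t_2)^{-1/2};\,\min(t_1,t_2)<1]$. The integral of the quantity in brackets over one gap between marks is at most $\pi+4$, so it suffices to count gaps. A gap contributes at a quiet $\tau\in I$ only if one of its ends lies within distance 1 of $\tau$, and hence in $J=[j-1,j+2]$. That end is either a mark at a quiet time, or the first or last mark in a component of $\Omega\cap J$.

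By Eq. (16), the expected number of quiet marks in $J$ is at most $Cg\Lambda^{1/2}\int_Jn$. Each component $J'$ of $\Omega\cap J$ has a quiet endpoint $\tau_0$. If $\mathrm{osc}_{J'}\ln\rho\le\ln M$, the marking rate in $J'$ is at most $gM\rho(\tau_0,X_{\tau_0})$, whose mean is at most $CgM\Lambda^{3/2}$ by Eq. (16). Using Eq. (17) for the complementary event, and $|J'|\le\Lambda^{-1}\int_{J'}n$, we find

$$
\mathbb P(\text{a mark in }J')\le C\Big(\frac1{\ln M}+gM\Lambda^{1/2}\Big)\int_{J'}n .
$$

Each quiet mark and each marked component accounts for at most two gaps. Therefore

$$
\int_{I\setminus\Omega}(\Delta_1)_+\le C\Big(\frac1{\ln M}+gM\Lambda^{1/2}\Big)\int_Jn. \tag{22}
$$

For $\Delta_2$ we replace $G_l$ by $K_1$ first before and then after the time $\tau$. The first replacement uses

$$
G_l\psi(\tau-1)-K_1\psi(\tau-1)=\int_0^1dt\;K_t\,(U_l\psi_l)(\tau-t),
$$

where $\psi_l$ is the evolution of $\psi(\tau-1)$ by $G_l$, so that $0\le\psi_l\le\psi$. The second replacement is analogous. All propagators that occur are at most $CG_V$, and in each error term one of $t_1,t_2$ equals 1. The second bound in Eq. (4), together with Eqs. (9) and (20), thus gives

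$$
|\Delta_2(\tau)|\le CgM\int_{-1}^1|t|^{-1/2}\,n(\tau+t)\,dt. \tag{23}
$$

Finally, $\Delta_3=\Phi(1)$, where for $t\ge1$

$$
\Phi(t)=\mathbb E\Big[v_1(X_{\tau-1},X_{\tau+1})\,e^{-\int_{\tau-t}^{\tau+t}U}\Big].
$$

The exponential turns the path between its positions at $\tau\pm t$ into a bridge of $X^0$. Both in $\Phi$ and in its derivative we may therefore replace $v_1$ by $v_t(X_{\tau-t},X_{\tau+t})$. The exponential is at most $e^{t/32}\exp(-\int U_h)$, so $\Phi(\infty)=0$ by Eq. (7). Consequently

$$
\Delta_3(\tau)=\int_1^\infty dt\;\mathbb E\Big[\big(U(\tau-t)+U(\tau+t)\big)\,v_t(X_{\tau-t},X_{\tau+t})\,e^{-\int_{\tau-t}^{\tau+t}U}\Big].
$$

For the part $U_l$ of the first factor we use the first bound in Eq. (7) and Eq. (20). For the nonnegative part $U_h$ we use the second bound in Eq. (7) and Eq. (21). Integrating over $t$ and adding Eqs. (22) and (23), we arrive at

$$
\int_{I\setminus\Omega}\Delta_+\le C\Big(\frac1{\sqrt{\ln M}}+gM\Lambda^{1/2}\Big)\int e^{-|t-j|/16}\,n(t)\,dt. \tag{24}
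$$

**5. The result.** Assume now that

$$
g\le M^{-3},\qquad E\le M^{-5}g^{-2},
$$

and choose $\Lambda=(gM^2)^{-2}\ge M^2$, so that $gM\Lambda^{1/2}=1/M$. On $\Omega$, Eq. (14) gives $\Xi\le(2M^{-5}g^{-2}+C)\,n/\Lambda\le Cn/M$. At quiet times we use Eqs. (15) and (24). Summing over $j$ with the weight $\theta(\tau)=1/\cosh\epsilon\tau$, where $0<\epsilon<1/32$, we obtain

$$
\int\theta\,\Xi\le\frac C{\sqrt{\ln M}}\int\theta\,n .
$$

Since $|\theta''|\le\epsilon^2\theta$, Eq. (13) implies $\int\theta\,\Theta\ge-\frac12\epsilon^2\int\theta W$. Since $|\theta'|\le\epsilon\theta$, Eq. (12) implies $\int\theta D\le2\int\theta(Z+W)$ as soon as $\epsilon C_*\le2$. Altogether,

$$
\int\theta\,n\le3\int\theta\,(Z+W)\le\Big(\frac C{\sqrt{\ln M}}+3\epsilon^2\Big)\int\theta\,n .
$$

We fix the absolute constant $M$ so that $C/\sqrt{\ln M}\le\frac12$. Only $\epsilon$ depends on the solution. As $\int\theta n$ is finite, $n$ vanishes. We have thus proved the following.

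**Theorem 1.** *There are absolute constants $g_0,\kappa>0$ such that, for $0<g\le g_0$, every confined solution of Eq. (8) with $E\le\kappa/g^2$ is the stationary condensate, that is, $\psi=c\phi$ and $\bar\psi=\phi/c$ with a constant $c$.*

Since $E_0\le\frac32<\kappa/g^2$, there is no bounce for $g\le g_0$, whether spherically symmetric or not.

The theorem also covers nonzero temperatures. The density action of a solution with period $\beta$ is $N\int_0^\beta d\tau\,[E+\frac14\int\rho|\nabla\ln(\psi/\bar\psi)|^2]$. At every temperature, each confined saddle point other than the condensate therefore has an excess action

$$
S-S_0\ge N\beta\Big(\frac{\kappa}{g^2}-\frac32\Big). \tag{25}
$$

This is a fixed fraction of the Arrhenius exponent, and it diverges as the temperature goes to zero. In the gaussian approximation the exponent saturates instead at about $3N\ln(1/g)$.

### B. The case $N\simeq N_c$

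We use the following known facts about the stationary equation $(H-\mu)u=u^3$. For every $\mu<\frac32$ it has a unique positive radial solution $u_\mu$ of finite energy. The operator $L_+=H-\mu-3u_\mu^2$ is invertible on radial functions and has exactly one negative eigenvalue [14]. The branch bifurcates from zero at $\mu=\frac32$, and after rescaling it tends to the free soliton as $\mu\to-\infty$ [15].

In the latter limit $g=\|u_\mu\|^2$ is of order $|\mu|^{-1/2}$ and $E$ is of order $|\mu|$. These stationary solutions are confined, so the power $g^{-2}$ in Theorem 1 is optimal.

The function $\|u_\mu\|^2$ is analytic and vanishes at both ends of the branch. Let $\mu_c$ be the largest point at which it has a local maximum, and let $g_c$ be its value there. The part $\mu>\mu_c$ of the branch is the metastable condensate, and $g_c$ corresponds to $N_c$. From now on $u$, $\dot u=\partial_\mu u_\mu$, $L_+$ and $L_-=H-\mu-u^2$ are taken at $\mu_c$.

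We have $L_+\dot u=u$ and $\langle u,\dot u\rangle=0$, and $L_-$ is positive on $u^\perp$. Moreover, $L_+\ge0$ on $u^\perp$. Indeed, if $p\perp u$ had $\langle p,L_+p\rangle<0$, then $L_+$ would be positive definite on the $L_+$-orthogonal complement of $p$. That complement contains $\dot u$, for which $\langle\dot u,L_+\dot u\rangle=0$.

Write $\sqrt g\,\psi=P+Q$ and $\sqrt g\,\bar\psi=P-Q$ with radial $P$ and $Q$. We impose $Q\perp u$ by allowing a time-dependent chemical potential $\lambda$. With $\varrho=P^2-Q^2$, Eq. (8) becomes

$$
P'=-(H-\lambda-\varrho)Q,\qquad Q'=-(H-\lambda-\varrho)P,\qquad\lambda=\frac{\langle u,(H-\varrho)P\rangle}{\langle u,P\rangle}. \tag{26}
$$

This system is reversible under $Q\to-Q$. It conserves $g=\int\varrho$ and $\mathcal E=\langle P,HP\rangle-\langle Q,HQ\rangle-\frac12\int\varrho^2$. Its linearization at $(u,0)$ is $\mathcal A(p,q)=(-L_-q,-\Pi L_+p)$, where $\Pi$ projects onto $u^\perp$.

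An eigenvalue $ik$ with real $k\ne0$ would require $p\perp u$ and $\langle p,L_+p\rangle=-k^2\langle p,L_-^{-1}p\rangle<0$, which is impossible. The kernel of $\mathcal A$ is one-dimensional and carries the Jordan chain

$$
e_1=(\dot u,0),\qquad e_2=(0,-L_-^{-1}\dot u),\qquad e_3=(L_+^{-1}L_-^{-1}\dot u,0).
$$

The chain ends here, because the first component of $e_3$ has overlap $m_c=\langle\dot u,L_-^{-1}\dot u\rangle>0$ with $u$.

The operator $\mathcal A$ is a bounded perturbation of a self-adjoint operator with compact resolvent. Its remaining spectrum is therefore separated from the imaginary axis, and $\|(ik-\mathcal A)^{-1}\|=O(1/|k|)$. The nonlinear terms are smooth from the domain of $H$ to $L^2$. These are the hypotheses of the center manifold theorem in Hilbert space [16]. It provides a locally invariant, reversible manifold of any finite smoothness, tangent to $e_1,e_2,e_3$, which contains all nearby equilibria.

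As coordinates we take the components $\xi$ and $\eta$ along $e_1$ and $e_2$, and the conserved quantity $g$, whose derivative along $e_3$ is $2m_c$. Reversibility gives

$$
\xi'=\eta A,\qquad\eta'=F,\qquad\mathcal E=\mathcal V(\xi,g)-\eta^2\mathcal M,
$$

where $A$, $F$ and $\mathcal M$ are even in $\eta$. At the origin, $A=1$, $\partial_gF=1/(2m_c)$ and $\mathcal M=m_c$. The last value follows because $\mathcal E-\mu_cg$ is stationary at $(u,0)$, with quadratic part $\langle p,L_+p\rangle-\langle q,L_-q\rangle$.

The equilibria thus form a single curve $g=\gamma(\xi)$. This curve is the branch $u_\mu$, with $\xi=\mu-\mu_c+O((\mu-\mu_c)^2)$. By analyticity, $\gamma'$ has the sign of $-\xi$ for small $\xi\neq0$. Conservation of $\mathcal E$ gives $\partial_\xi\mathcal V=2\mathcal MF/A$ at $\eta=0$, which is a positive multiple of $g-\gamma(\xi)$.

For $g$ slightly below $g_c$, the potential $\mathcal V$ therefore has a maximum at some $\xi_-<0$ and a nondegenerate minimum at some $\xi_+>0$. The minimum is the condensate. Since $\mathcal V(\cdot,g_c)$ is strictly increasing, $\mathcal V(\cdot,g)$ returns to the value $\mathcal V(\xi_+,g)$ at a point $\xi_1<\xi_-$, which tends to zero as $g\uparrow g_c$. The level curve

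$$
\eta^2\mathcal M=\mathcal V(\xi,g)-\mathcal V(\xi_+,g),\qquad\xi_1\le\xi\le\xi_+,
$$

is a small loop whose only equilibrium is the hyperbolic point $\xi_+$. It is thus an orbit that leaves the condensate, crosses the barrier and returns. It converges exponentially in the domain of $H$, and hence uniformly in $x$.

After removing the integrable function $\lambda-\mu$ by reciprocal time-dependent factors, we have a solution of Eq. (8). It satisfies $\int d\tau\,\|U\|_\infty<\infty$, and $\psi\to c\phi$ with $c>0$ as $\tau\to-\infty$. The Feynman–Kac formula then gives $\psi\ge c\phi\exp(-\int d\tau\,\|U\|_\infty)>0$, and likewise $\bar\psi>0$. The solution is smooth by parabolic regularity. We have obtained the following.

**Theorem 2.** *There is a $g_1<g_c$ such that Eq. (8) has a bounce for every $g_1<g<g_c$.*

## IV. CONCLUSIONS

Let $N_*$ be the infimum of the particle numbers for which the Gross–Pitaevskii theory has a bounce, with $N$ treated as continuous. The two theorems show that $N_*/N_c$ is a pure number with

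$$
0<N_*/N_c<1 .
$$

Near $N_c$ they justify the reduction to one collective coordinate that underlies Refs. [4,6,7]. Below $N_*$ the gaussian WKB rate corresponds to no positive confined saddle point of the field theory. Equation (25) shows, in addition, that at weak coupling such saddle points give no crossover from thermal activation to a temperature-independent tunneling exponent.

We have not determined $N_*$. The constants $g_0$ and $\kappa$ supplied by the proof are very small, and we do not know whether the loss of convergence in Ref. [9] signals the end of the bounce branch. We have also not considered saddle points with a complex or sign-changing density.

The absence of a bounce does not make the condensate stable. Kagan, Shlyapnikov and Walraven [17] considered the formation of small dense clusters, and Ueda and Huang [18] argued that tunneling proceeds locally. To see why this matters, take $\rho=(1-\delta)\rho_0+\delta q^{-3}\rho_0(x/q)$ with $q\le1$. By convexity of the kinetic terms, the effective mass of $q$ is $O(\delta)$ and the excess energy is at most $c_1\delta/q^2-c_2\delta^2/q^3$, with positive constants depending on $g$. The barrier is crossed at $q$ of order $\delta$, and the WKB integral is $O(N\delta\ln(1/\delta))$, which vanishes with $\delta$. Such paths leave open whether a collective saddle point exists alongside them. Theorem 1 shows that at weak coupling it does not. We therefore expect the lifetime there to be set by few-body physics outside the Gross–Pitaevskii theory.

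Finally, we mention the closest nonexistence results known to us. Tunneling without a bounce occurs in relativistic $\varphi^4$ theory, where it follows directly from a scaling argument [19]. Equation (8) is also a mean field game [12]. For such games Cirant excluded certain stationary states by a Pohozaev identity, and Cirant and Ghilli used the virial identity to exclude solutions with prescribed data at strong coupling [20]. In the present problem the trap sets a scale, and the virial identity alone cannot decide the question, since it also holds for the gaussian bounce and for the solutions of Theorem 2. The additional ingredient is the logarithmic cost in Eq. (18) of bringing an atom to a high density.
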